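\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title{A Shuffle Theorem for the Diagonal Coinvariants of an Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\aA}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Fcal}{{\mathcal F}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
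\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\subjclass[2020]{Primary: 05E05; Secondary: 13A50, 14C05}

\begin{abstract}
We determine the ideals of $\CC[x,y]$ to which Haiman's $(n+1)^{n-1}$
theorem extends. For an ideal $I$ of colength $l$, let $\DR_n(I)$ be
the quotient of $\CC[x_1,y_1,\ldots,x_n,y_n]$ by the sums
$\sum_i f(x_i,y_i)$ with $f\in I$. We show that its dimension is at
least $l(n+l)^{n-1}$, and that for each $n\geq 3$ equality holds
precisely when $I$ is curvilinear. For $I=(x,y^l)$ we prove that the
bigraded character is $\nabla e_n[X(1+q+\cdots+q^{l-1})]$. The main
tool is an elementary filtration by explicit complete intersections.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

We extend Haiman's theorem on diagonal coinvariants \cite{Haiman02}
from a point of the plane to an arbitrary curvilinear subscheme, and we
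prove that the resulting dimension formula holds for no other finite
subscheme. To an ideal $I\subseteq\CC[x,y]$ we attach the algebra
\begin{equation}\label{e:DR}
\DR_n(I)=\CC[x_1,y_1,\ldots,x_n,y_n]\Big/
\Bigl(\,\sum_{i=1}^n f(x_i,y_i) : f\in I\Bigr),
\end{equation}
on which $S_n$ acts by permuting the indices. The maximal ideal
$\mm=(x,y)$ gives the usual diagonal coinvariant algebra.

Haiman showed that $\DR_n(\mm)$ has dimension $(n+1)^{n-1}$ and
bigraded character $\nabla e_n$. A formula for $\nabla e_n$ as a sum
over labelled Dyck paths was proposed in \cite{HHLRU} and established by
Carlsson and Mellit \cite{CarlMell18}. The Delta Theorem
\cite{BHMPS,DaddMe} and the Extended Delta Theorem \cite{BHMPS}
generalize this Shuffle Theorem by changing the operator $\nabla$. On
the algebraic side, Zabrocki \cite{Zabrocki19} proposed that the change
of operator in the Delta Theorem amounts to adjoining anticommuting
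variables.

One can also change the function to which $\nabla$ is applied. The
functions $\nabla e_n[X(1+q+\cdots+q^{l-1})]$ were used by Garsia and
Haglund \cite{GarsHag02} to set up the induction in their proof of the
$q,t$-Catalan theorem, and they led to the compositional refinement
\cite{HMZ} through which the Shuffle Theorem was proven. We show that
this second change amounts to changing the ideal. Theorem~\ref{t:char}
states that the bigraded Frobenius characteristic of $\DR_n((x,y^l))$ is
\begin{equation}\label{e:intro-char}
\nabla e_n[X(1+q+\cdots+q^{l-1})].
\end{equation}
Theorem~\ref{t:classification} states that every ideal $I$ of colength
$l$ satisfies
\begin{equation}\label{e:intro-dim}
\dim \DR_n(I)\geq l\,(n+l)^{n-1},
\end{equation}
and that for any $n\geq 3$, equality holds if and only if $I$ is
\emph{curvilinear}, meaning that $I$ is not contained in the square of a
maximal ideal.

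The proofs proceed as follows. In Propositions~\ref{p:product}
and~\ref{p:nabla} we write \eqref{e:intro-char} as a sum of products of
$q$-binomial coefficients. This rests on the compositional Shuffle
Theorem and on an insertion argument of the kind used in
\cite{HagLoehr05,HagSergel}.

In Theorem~\ref{t:upper} we bound the character of $\DR_n((x,y^l))$ from
above by the same sum. We filter the algebra by its monomials in the $x$
variables, and on each layer we find $n$ relations in the $y$ variables
that form a regular sequence. This step uses only elementary commutative
algebra.

The opposite bound, Proposition~\ref{p:lower}, comes from deforming $I$
to the ideal of $l$ distinct points and applying Haiman's theorem at
each one. Finally, we reduce the strict inequality for non-curvilinear
ideals to the two ideals $\mm^2$ and $(x^2,y^2)$. For these we find
elements of higher degree than \eqref{e:intro-char} allows.

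Several ideas used here come from earlier work. Feigin and Loktev
\cite{FeigLok04} related diagonal coinvariants to Weyl modules for
current algebras, and factorization over distinct points is a standard
tool in that theory. Kuwabara \cite{Kuwabara} computed the analogous
algebra at a node of a curve. Filtering by monomials goes back to Garsia
and Stanton \cite{GarsStan84}. The result closest to
Theorem~\ref{t:upper} is that of Carlsson and Oblomkov \cite{CarlObl},
who described the layers of such a filtration of $\DR_n(\mm)$ by means
of affine Springer fibers and Hessenberg varieties.

Our results have two limitations. They concern the operator $\nabla$
only, so they do not give a relative version of the Delta Theorem or of
its extension. Also, for a non-curvilinear ideal we prove that
\eqref{e:intro-dim} is strict, but we do not compute the dimension.

\section{The character formula}
\label{s:statement}

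The character formula equates three quantities: an algebraic one, a
symmetric function, and a sum over words. We define them in turn.

\subsection{The algebraic side}
\label{ss:algebraic}

Let $R=\CC[x,y]$ and $R_n=\CC[\xx,\yy]=R^{\otimes n}$, where
$\xx=x_1,\ldots,x_n$ and $\yy=y_1,\ldots,y_n$. For $f\in R$, put
$p(f)=\sum_i f(x_i,y_i)$. Given an ideal $I\subseteq R$, let
$\pp(I)\subseteq R_n$ be the ideal generated by the $p(f)$ for $f\in I$,
so that $\DR_n(I)=R_n/\pp(I)$. We set $\DR_0(I)=\CC$. Since $\pp(I)$ is
an ideal, we may allow $f$ to have coefficients in $R_n$:
\begin{equation}\label{e:coefficients}
\sum_{i=1}^n g(x_i,y_i)\in\pp(I)\qquad\text{for all }
g\in I\cdot R_n[x,y].
\end{equation}
An automorphism of $R$ carrying $I$ to $I'$ induces an
$S_n$-equivariant isomorphism $\DR_n(I)\cong\DR_n(I')$.

For $l\geq 1$, let $I_l=(x,y^l)$. Then $\DR_n(I_l)$ is bigraded. We
write $\Fcal_{n,l}(X;q,t)$ for its Frobenius characteristic, with $t$
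recording the degree in $\xx$ and $q$ the degree in $\yy$.

\subsection{The symmetric function side}
\label{ss:symmetric}

We use the standard notation $e_n$, $s_\lambda$, $\omega$ and
$\langle-,-\rangle$ for symmetric functions, and square brackets for
plethystic substitution. The operator $\nabla$ of \cite{BGHT} multiplies
the modified Macdonald polynomial $\tilde H_\mu$ by
$t^{n(\mu)}q^{n(\mu^*)}$, where $n(\mu)=\sum_i(i-1)\mu_i$ and $\mu^*$ is
the transpose. We set $[m]=\{1,\ldots,m\}$,
$[l]_q=1+q+\cdots+q^{l-1}$ and $(u;q)_k=\prod_{j=0}^{k-1}(1-uq^j)$.

Following \cite{GarsHag02}, define $E_{n,k}$ for $1\leq k\leq n$ by
\begin{equation}\label{e:Enk}
e_n\Bigl[X\,\frac{1-u}{1-q}\Bigr]
=\sum_{k=1}^n\frac{(u;q)_k}{(q;q)_k}\,E_{n,k}.
\end{equation}
We will need two known results.

\begin{prop}[{\cite{Haiman02}}]\label{p:Haiman}
We have $\Fcal_{n,1}=\nabla e_n$. At $q=t=1$ this is equal to
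$\frac{1}{n+1}e_n[(n+1)X]$.
\end{prop}

Encode a Dyck path by its row areas $r=(r_1,\ldots,r_n)\in\NN^n$, which
satisfy $r_1=0$ and $r_{i+1}\leq r_i+1$. A \emph{labelling} of $r$ is a
sequence $P$ of positive integers with $P_i<P_{i+1}$ whenever
$r_{i+1}=r_i+1$. Let $\dinv(r,P)$ count the pairs $i<j$ for which
\begin{equation}\label{e:dinv-paths}
r_i=r_j \text{ and } P_i<P_j,\qquad\text{or}\qquad
r_i=r_j+1 \text{ and } P_i>P_j.
\end{equation}

\begin{prop}[{\cite{CarlMell18,HHLRU,HMZ}}]\label{p:shuffle}
In variables $z_1,z_2,\ldots$, we have
\begin{equation}\label{e:touch}
\nabla E_{n,k}=\sum_{r,P}t^{r_1+\cdots+r_n}\,q^{\dinv(r,P)}\,
z_{P_1}\cdots z_{P_n},
\end{equation}
summed over labelled Dyck paths in which exactly $k$ of the $r_i$ are
zero. The same sum gives $\omega\nabla E_{n,k}$ if every strict
inequality between labels is made weak, both in the definition of a
labelling and in \eqref{e:dinv-paths}.
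\end{prop}

Here \eqref{e:touch} is the compositional Shuffle Theorem
\cite{CarlMell18}, summed over compositions with $k$ parts as in
\cite{HMZ}. The last assertion is the case of the super alphabet formula
of \cite{HHLRU} in which all letters are negative.

\subsection{The combinatorial side}
\label{ss:combinatorial}

Fix $m\geq1$. Each integer $s\geq1$ can be written uniquely as
\begin{equation}\label{e:level-color}
s=m\,a(s)+c(s),\qquad a(s)\in\NN,\quad c(s)\in[m].
\end{equation}

\begin{defn}\label{d:words}
A word $w=w_1\cdots w_{n+l}$ with letters in $\NN$ is \emph{admissible
of type $(n,l)$} if it has exactly $l$ zeroes, $w_1=0$, and
$w_{i+1}\leq w_i+m$ for all $i$. Its statistics are
\begin{gather*}
\area(w)=\sum_{w_i>0}a(w_i),\qquad
z^{\wt(w)}=\prod_{w_i>0}z_{c(w_i)},\\
\dinv(w)=\bigl|\{(i<j): w_i>0,\ 0\leq w_i-w_j\leq m\}\bigr|.
\end{gather*}
Summing over the admissible words of type $(n,l)$, we put
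\[
W_{n,l}(z_1,\ldots,z_m;q,t)
=\sum_w t^{\area(w)}q^{\dinv(w)}z^{\wt(w)}.
\]
\end{defn}

We can now state the character formula. Its proof is completed in
\S\ref{ss:proof-char}.

\begin{thm}\label{t:char}
For all $n,l\geq1$, we have
\begin{equation}\label{e:char}
\Fcal_{n,l}(X;q,t)=\nabla e_n\bigl[X\,[l]_q\bigr].
\end{equation}
Moreover, $(\omega\Fcal_{n,l})(z_1,\ldots,z_m;q,t)
=W_{n,l}(z_1,\ldots,z_m;q,t)$ for every $m\geq 1$.
\end{thm}

\begin{example}
The algebra $\DR_2(I_2)$ has dimension $8$, and
\[
\Fcal_{2,2}=(1+q+q^2)\,s_2+(q+q^2+q^3+t+qt)\,s_{11}.
\]
\end{example}

\section{Reformulation of the combinatorial side}
\label{s:reformulation}

\subsection{A product formula}
\label{ss:product}

A \emph{profile} of size $n$ is a sequence $\bb=(b_1,b_2,\ldots)$ in
$\NN$ with sum $n$. The profile of a word records the number $b_s$ of
occurrences of each letter $s\geq1$. The area and weight of a word
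depend only on its profile, so we also write them as $\area(\bb)$ and
$\wt(\bb)\in\NN^m$.

Given $l$, we extend $\bb$ by $b_0=l$ and $b_s=0$ for $s<0$, and define
\begin{equation}\label{e:Pi}
v_s=b_{s-m}+\cdots+b_{s-1},\qquad
\Pi_l(\bb)=\prod_{s\geq1}q^{\binom{b_s}{2}}\,
\frac{(q^{v_s};q)_{b_s}}{(q;q)_{b_s}}.
\end{equation}
In particular, $\Pi_l(\bb)=0$ if $v_s=0<b_s$ for some $s$.

\begin{prop}\label{p:product}
The sum of $q^{\dinv(w)}$ over the admissible words of type $(n,l)$ with
profile $\bb$ is $\Pi_l(\bb)$. Hence
\begin{equation}\label{e:W-product}
W_{n,l}=\sum_{\bb}t^{\area(\bb)}\,\Pi_l(\bb)\,z^{\wt(\bb)},
\end{equation}
summed over profiles of size $n$.
\end{prop}

\begin{proof}
Let $s\geq 1$ be the largest letter of an admissible word. Each maximal
run of $s$'s directly follows a letter in the interval $[s-m,s-1]$, and
deleting these runs leaves an admissible word. Conversely, in an
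admissible word with all letters less than $s$, a run of $s$'s may be
inserted after any of the $v_s$ letters in that interval. So each word
with profile $\bb$ is built exactly once by starting from $0^l$ and
inserting the letters $1,2,\ldots$ in turn.

A letter $s$ placed in the $j$-th available position from the right
forms $j-1$ new $\dinv$ pairs with smaller letters. The pairs of equal
letters $s$ contribute $\binom{b_s}{2}$ more. The insertion of the $s$'s
therefore multiplies the generating function by
\[
q^{\binom{b_s}{2}}\,h_{b_s}(1,q,\ldots,q^{v_s-1})
=q^{\binom{b_s}{2}}\,\frac{(q^{v_s};q)_{b_s}}{(q;q)_{b_s}}.\qedhere
\]
\end{proof}

Only the factors with $s\leq m$ in \eqref{e:Pi} depend on $l$. For these
we have $v_s=l+b_1+\cdots+b_{s-1}$, so the terms $(q^{v_s};q)_{b_s}$
multiply to $(q^l;q)_k$, where $k=b_1+\cdots+b_m$. Thus
\begin{equation}\label{e:l-dependence}
\Pi_l(\bb)=\frac{(q^l;q)_k}{(q;q)_k}\,\Pi_1(\bb),
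\qquad k=b_1+\cdots+b_m.
\end{equation}

\subsection{Comparison with the symmetric function side}

\begin{prop}\label{p:nabla}
We have
$W_{n,l}=\bigl(\omega\nabla e_n[X\,[l]_q]\bigr)(z_1,\ldots,z_m)$.
\end{prop}

\begin{proof}
Encode a pair $(r,P)\in\NN^n\times[m]^n$ by the positive integers
$s_i=m\,r_i+(m+1-P_i)$. The inequality $s_{i+1}\leq s_i+m$ says that
either $r_{i+1}\leq r_i$, or $r_{i+1}=r_i+1$ and $P_i\leq P_{i+1}$. The
inequality $s_1\leq m$ says that $r_1=0$. So $(r,P)$ is a Dyck path with
a labelling in the weak sense of Proposition~\ref{p:shuffle} if and only
if $0\,s_1\cdots s_n$ is admissible.

Likewise, $0\leq s_i-s_j\leq m$ is equivalent to the weak form of
\eqref{e:dinv-paths}. The encoding preserves area and reverses the order
of $z_1,\ldots,z_m$, which does not affect a symmetric function.
Propositions~\ref{p:shuffle} and~\ref{p:product} therefore give
\[
(\omega\nabla E_{n,k})(z_1,\ldots,z_m)
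=\sum_{\bb:\ b_1+\cdots+b_m=k}
t^{\area(\bb)}\,\Pi_1(\bb)\,z^{\wt(\bb)}.
\]
Profiles with $k=0$ have $\Pi_1(\bb)=0$. Now multiply by
$(q^l;q)_k/(q;q)_k$, sum over $k$, and use \eqref{e:Enk} and
\eqref{e:l-dependence}.
\end{proof}

\section{A filtration by complete intersections}
\label{s:filtration}

\subsection{The filtration}
\label{ss:filtration}

Throughout this section, fix $l\geq 1$ and $\mu\in\NN^m$ with sum $n$.
Choose a map $\kappa\colon[n]\to[m]$ taking each value $c$ exactly
$\mu_c$ times, and let $S_\mu\subseteq S_n$ be its stabilizer. The
coefficient of $z^\mu$ in $\omega\Fcal_{n,l}$ is
$\langle\Fcal_{n,l},e_\mu\rangle$, which is the Hilbert series of the
$S_\mu$-antisymmetric part of $\DR_n(I_l)$.

For an exponent vector $\aA\in\NN^n$, define
\begin{equation}\label{e:times}
\tau_i=m\,a_i+\kappa(i),\qquad B_s=\{i\in[n]:\tau_i=s\}.
\end{equation}
We call $\tau_i$ the \emph{time} of $i$, and
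$\bb=(|B_1|,|B_2|,\ldots)$ the profile of the monomial $\xx^\aA$. The
profiles that occur are those with $\wt(\bb)=\mu$. The monomials with a
given profile $\bb$ have degree $\area(\bb)$ and form one $S_\mu$ orbit.
The stabilizer of $\xx^\aA$ is the product $G$ of the symmetric groups
on the sets $B_s$.

Order profiles lexicographically, so that $\bb'<\bb$ if $b'_s<b_s$ at
the first index where they differ. Let $F_{\leq\bb}$ and $F_{<\bb}$ be
the $\CC[\yy]$-spans of the monomials in $\xx$ with profile $\leq\bb$
and $<\bb$, respectively. Multiplication by $x_j$ increases $\tau_j$ and
hence lowers the profile. So $F_{\leq\bb}$ and $F_{<\bb}$ are
bihomogeneous, $S_\mu$-stable ideals of $R_n$. We consider the layers
\begin{equation}\label{e:layer}
L_\bb=\bigl(F_{\leq\bb}+\pp(I_l)\bigr)\big/
\bigl(F_{<\bb}+\pp(I_l)\bigr).
\end{equation}
For each $d$, the finitely many $L_\bb$ with $\area(\bb)=d$ are the
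subquotients of a filtration of the part of $\DR_n(I_l)$ of degree $d$
in $\xx$. As a $\CC[\yy]$-module, $L_\bb$ is generated by the $S_\mu$
orbit of any monomial $\xx^\aA$ with profile $\bb$.

\subsection{Relations on a layer}
\label{ss:relations}

All the relations we need come from \eqref{e:coefficients} and the
following observation. For $A\subseteq[n]$, write
$\xx^A=\prod_{i\in A}x_i$.

\begin{lemma}\label{l:key}
For every $A\subseteq[n]$ and $f\in R_n[y]$, we have
\[
\xx^A\sum_{i\in A}f(y_i)\ \in\
\pp(I_l)+\bigl(x_j\,f(y_j): j\notin A\bigr).
\]
\end{lemma}

\begin{proof}
The polynomial
\[
g(x,y)=\Bigl(\xx^A-\prod_{i\in A}(x_i-x)\Bigr)f(y)\in R_n[x,y]
\]
is divisible by $x\,f(y)$. Since $x\in I_l$, the sum
$\sum_i g(x_i,y_i)$ lies in $\pp(I_l)$ by \eqref{e:coefficients}. Its
terms with $i\in A$ are $\xx^Af(y_i)$, and each term with $j\notin A$ is
a multiple of $x_jf(y_j)$.
\end{proof}

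Now fix $\xx^\aA$ with profile $\bb$. For $s\geq1$ and $k\geq0$, define
\begin{equation}\label{e:phi}
f_s(y)=y^{\,l\,\chi(s\leq m)}\!\!\prod_{s-m\leq\tau_j<s}\!\!(y-y_j),
\qquad
\phi_{s,k}=\sum_{\tau_i\geq s}y_i^k\,f_s(y_i),
\end{equation}
where $\chi(s\leq m)$ is $1$ if $s\leq m$ and $0$ otherwise. The
polynomial $\phi_{s,k}\in\CC[\yy]$ is $G$-invariant and homogeneous of
degree $v_s+k$, with $v_s$ as in \eqref{e:Pi}.

\begin{lemma}\label{l:relations}
For all $s$ and $k$, the element $\xx^\aA\phi_{s,k}$ is zero in $L_\bb$.
\end{lemma}

\begin{proof}
Put $f(y)=y^kf_s(y)$. If $s\leq m$, then $f(y_j)=0$ whenever
$\tau_j<s$, so $\phi_{s,k}=\sum_{i=1}^nf(y_i)$. This lies in $\pp(I_l)$
by \eqref{e:coefficients}, because $y^l$ divides $f$.

Suppose $s>m$, and let $A=\{i:\tau_i\geq s\}$. Every $i\in A$ has
$a_i\geq1$, so we can write $\xx^\aA=\xx^{\aA'}\xx^A$. We have
$f(y_j)=0$ when $s-m\leq\tau_j<s$. Lemma~\ref{l:key} therefore gives
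\[
\xx^\aA\phi_{s,k}\in\pp(I_l)+\bigl(x_j\,\xx^{\aA'}:\tau_j<s-m\bigr).
\]
Since $F_{<\bb}$ is an ideal, it remains to check that each of these
monomials $x_j\xx^{\aA'}$ has profile less than $\bb$. In passing from
$\xx^\aA$ to $\xx^{\aA'}$, the times of the elements of $A$ drop by $m$
and so remain at least $s-m$. The profile of $\xx^{\aA'}$ thus agrees
with $\bb$ in all positions before $s-m$. Multiplying by $x_j$ then
lowers the entry in position $\tau_j<s-m$ and changes no earlier entry.
\end{proof}

\begin{lemma}\label{l:hsop}
The $n$ polynomials $\phi_{s,k}$ with $s\geq1$ and $0\leq k<b_s$ have no
common zero in $\CC^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\eta=(\eta_1,\ldots,\eta_n)$ be a common zero. Specialize $\yy$ to
$\eta$, and let $Z_s\subseteq\CC$ be the set of roots of $f_s$. By
\eqref{e:phi},
\begin{equation}\label{e:roots}
Z_1=\{0\},\qquad Z_{s+1}\subseteq Z_s\cup\{\eta_i:i\in B_s\}.
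\end{equation}
We show by descending induction on $s$ that $\eta_i\in Z_s$ whenever
$\tau_i\geq s$. This is vacuous for large $s$, and for $s=1$ it says
that $\eta=0$.

Assume the claim for $s+1$. Let $U$ be the set of values $\eta_i$, for
$\tau_i\geq s$, that lie outside $Z_s$. By \eqref{e:roots}, each element
of $U$ is of the form $\eta_i$ with $i\in B_s$, so $|U|\leq b_s$. For
$u\in U$, let $N_u\geq1$ be the number of $i$ with $\tau_i\geq s$ and
$\eta_i=u$. The equations $\phi_{s,k}(\eta)=0$ become
\[
\sum_{u\in U}N_u\,f_s(u)\,u^k=0\qquad(0\leq k<b_s).
\]
The Vandermonde matrix $(u^k)$ has rank $|U|$, so $N_uf_s(u)=0$ for all
$u\in U$. As neither factor vanishes, $U$ is empty.
\end{proof}

\begin{example}
Take $n=m=3$, $l=2$, $\kappa(i)=i$ and $\xx^\aA=x_1$. The times are
$(4,2,3)$, and the relations are
\[
y_1^2+y_2^2+y_3^2,\qquad
y_1^2(y_1-y_2)+y_3^2(y_3-y_2),\qquad
(y_1-y_2)(y_1-y_3).
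\]
They define a complete intersection with Hilbert series
$[2]_q[3]_q[2]_q=\Pi_2(\bb)$.
\end{example}

\subsection{The upper bound}

\begin{thm}\label{t:upper}
Coefficientwise in $z_1,\ldots,z_m$, $q$ and $t$, we have
\[
(\omega\Fcal_{n,l})(z_1,\ldots,z_m;q,t)
\leq W_{n,l}(z_1,\ldots,z_m;q,t).
\]
\end{thm}

\begin{proof}
By \eqref{e:W-product} and \S\ref{ss:filtration}, it is enough to show
that the $S_\mu$-antisymmetric part of $L_\bb$ has Hilbert series at
most $t^{\area(\bb)}\Pi_l(\bb)$. Let $\phi$ denote the list of $n$
polynomials in Lemma~\ref{l:hsop}. By Lemma~\ref{l:relations}, $L_\bb$
is a quotient of
\[
\Ind_G^{S_\mu}\bigl(\xx^\aA\cdot\CC[\yy]/(\phi)\bigr).
\]
By Frobenius reciprocity, we need only show that the $G$-antisymmetric
part of $\CC[\yy]/(\phi)$ has Hilbert series $\Pi_l(\bb)$.

If $v_s=0<b_s$ for some $s$, then $\phi_{s,0}$ is a positive integer,
and both the quotient and $\Pi_l(\bb)$ vanish. Otherwise the members of
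$\phi$ have positive degree. By Lemma~\ref{l:hsop} they are then a
homogeneous system of parameters in the polynomial ring $\CC[\yy]^G$,
and hence a regular sequence. The $G$-antisymmetric polynomials form a
free $\CC[\yy]^G$-module on one generator, the product of the
Vandermonde determinants of the sets $B_s$. The Hilbert series in
question is therefore
\[
\prod_{s\geq1}\frac{q^{\binom{b_s}{2}}}{(q;q)_{b_s}}
\prod_{k=0}^{b_s-1}(1-q^{v_s+k})=\Pi_l(\bb).\qedhere
\]
\end{proof}

\section{Varying the ideal}
\label{s:varying}

\subsection{Factorization and semicontinuity}
\label{ss:families}

If $f\in I$, then $p(f^k)$ vanishes in $\DR_n(I)$ for all $k\geq1$. By
Newton's identities, it follows that
\begin{equation}\label{e:nilpotent}
f(x_i,y_i)^n=0\quad\text{in }\DR_n(I).
\end{equation}
In particular, $\DR_n(I)$ is finite dimensional when $I$ has finite
colength. For such $I$, let $\Phi_I$ be the sum over $n\geq0$ of the
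ungraded Frobenius characteristics of the $\DR_n(I)$.

\begin{lemma}\label{l:factor}
Let $I'$ and $I''$ be ideals of finite colength with $I'+I''=R$, and let
$I=I'\cap I''$. Then $\Phi_I=\Phi_{I'}\Phi_{I''}$.
\end{lemma}

\begin{proof}
Fix $n$. By \eqref{e:nilpotent}, for large $N$ we may replace $R$ by
$R/I^N$ in the definition of $\DR_n(I)$. The same holds for $I'$ and
$I''$, and for all smaller $n$. We have
$R/I^N=R/(I')^N\times R/(I'')^N$, and the image of $I$ is the product of
the images of $I'$ and $I''$.

The $n$-th tensor power of $R/I^N$ is thus a product of rings indexed by
the subsets $A\subseteq[n]$ at which the first factor is chosen. In the
ring indexed by $A$, the element $p((f',f''))$ becomes
$\sum_{i\in A}f'(x_i,y_i)+\sum_{i\notin A}f''(x_i,y_i)$, where
$f'\in I'$ and $f''\in I''$ vary independently. Hence
\[
\DR_n(I)\cong\bigoplus_{k=0}^n\Ind_{S_k\times S_{n-k}}^{S_n}
\DR_k(I')\otimes\DR_{n-k}(I'').\qedhere
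\]
\end{proof}

Let $\Hilb^l$ be the Hilbert scheme of ideals of colength $l$ in $R$. By
Fogarty's theorem \cite{Fogarty}, it is smooth and irreducible, so the
radical ideals form a dense open subset.

\begin{lemma}\label{l:semicont}
The multiplicity of each irreducible $S_n$-module in $\DR_n(I)$ is an
upper semicontinuous function of $I\in\Hilb^l$.
\end{lemma}

\begin{proof}
Let $C$ be the coordinate ring of an affine open subset of $\Hilb^l$,
and let $\mathcal I\subseteq C[x,y]$ be the universal ideal. The algebra
$D=C[\xx,\yy]/(p(f):f\in\mathcal I)$ has fiber $\DR_n(I)$ at the point
$I$. Since $C[x,y]/\mathcal I$ is finite over $C$, the ideal
$\mathcal I$ contains a monic polynomial in $x$ and a monic polynomial
in $y$. As in \eqref{e:nilpotent}, all the $x_i$ and $y_i$ are then
integral over $C$, so $D$ is a finitely generated $C$-module. Its
isotypic components are direct summands, and their fiber dimensions are
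upper semicontinuous.
\end{proof}

\begin{prop}\label{p:lower}
For every ideal $I$ of colength $l$, the series $\Phi_I-\Phi_\mm^{\,l}$
is Schur positive. The part of $\Phi_\mm^{\,l}$ of degree $n$ is
\begin{equation}\label{e:generic}
\frac{l}{n+l}\,e_n[(n+l)X],
\end{equation}
which is the characteristic of a module of dimension $l(n+l)^{n-1}$.
\end{prop}

\begin{proof}
Lemma~\ref{l:factor} and translation invariance give
$\Phi_I=\Phi_\mm^{\,l}$ for radical $I$. These ideals are dense, so the
first claim follows from Lemma~\ref{l:semicont}.

By Proposition~\ref{p:Haiman} and Lagrange inversion, the series
$T=u\,\Phi_\mm[uX]$ is the solution of $T=u\sum_{j\geq0}e_jT^j$. Lagrange
inversion applied to the coefficient of $u^{n+l}$ in $T^l$ gives
\eqref{e:generic}. Finally,
$\langle e_n[(n+l)X],e_1^n\rangle=(n+l)^n$.
\end{proof}

\subsection{Proof of the character formula}
\label{ss:proof-char}

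\begin{proof}[Proof of Theorem~\ref{t:char}]
Fix $m$, and put $W_l=\sum_{n\geq0}W_{n,l}(z;1,1)$. Cutting an
admissible word just before each zero gives a bijection with $l$-tuples
of admissible words having one zero each. Hence $W_l=W_1^{\,l}$.
Propositions~\ref{p:Haiman} and~\ref{p:nabla} give
$W_1=(\omega\Phi_\mm)(z_1,\ldots,z_m)$. By Proposition~\ref{p:lower}, we
then have the coefficientwise inequality
\[
(\omega\Phi_{I_l})(z_1,\ldots,z_m)\geq W_1^{\,l}=W_l.
\]
By Theorem~\ref{t:upper}, on the other hand, the polynomial
$W_{n,l}-(\omega\Fcal_{n,l})(z_1,\ldots,z_m)$ has non-negative
coefficients. We have just shown that its value at $q=t=1$ has
non-positive coefficients, so it is zero. Taking $m\geq n$ and applying
Proposition~\ref{p:nabla} yields \eqref{e:char}.
\end{proof}

Equality in Theorem~\ref{t:upper} means that the relations of
\S\ref{ss:relations} are complete. Taking $m=n$ and $\mu=(1^n)$, so that
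$S_\mu$ is trivial, we obtain the following.

\begin{cor}\label{c:layers}
The algebra $\DR_n(I_l)$ has a filtration by ideals whose non-zero
layers are isomorphic, as $\CC[\yy]$-modules, to the complete
intersections $\CC[\yy]/(\phi_{\tau_1,0},\ldots,\phi_{\tau_n,0})$. There
is one for each monomial $\xx^\aA$ whose profile satisfies
$\Pi_l(\bb)\neq0$.
\end{cor}

\section{Ideals that are not curvilinear}
\label{s:classification}

\subsection{Two basic cases}
\label{ss:basic}

Fix $n\geq3$. We call an ideal $I$ of colength $l$ \emph{excessive} if
$\dim\DR_n(I)>l(n+l)^{n-1}$. In this subsection we use the
\emph{weighted degree}, in which $x$ and the $x_i$ have degree $2$,
while $y$ and the $y_i$ have degree $1$.

\begin{lemma}\label{l:degree}
The algebra $\DR_n(I_l)$ vanishes in weighted degrees greater than
$n(n-1)+\binom{l}{2}$.
\end{lemma}

\begin{proof}
Take $m=n$. The Hilbert series of $\DR_n(I_l)$ is the sum of
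$t^{\area(\bb)}\Pi_l(\bb)$ over profiles of weight $(1^n)$. Consider a
non-zero term. Let $d=\area(\bb)$ and $k=b_1+\cdots+b_n$, and let $e$ be
the degree of the polynomial $\Pi_1(\bb)$. The factors of $\Pi_1(\bb)$
with $s\leq n$ multiply to $[1]_q\cdots[k]_q$, so $e\geq\binom{k}{2}$.

By Proposition~\ref{p:product}, some admissible word $w$ of type $(n,1)$
has $\area(w)=d$ and $\dinv(w)=e$. Since $w$ starts at $0$ and rises by
at most $m$ at each step, a positive letter $w_j$ is preceded by
positive letters $w_i$ having each of the values
$a(w_i)=0,\ldots,a(w_j)-1$. This accounts for $d$ pairs of positive
letters that are not counted by $\dinv$. The initial zero belongs to no
$\dinv$ pair, so $d+e\leq\binom{n}{2}$.

By \eqref{e:l-dependence}, our term has weighted degree
\[
2d+e+k(l-1)\leq n(n-1)-\binom{k}{2}+k(l-1)
=n(n-1)+\sum_{j=1}^k(l-j),
\]
and the last sum is at most $\binom{l}{2}$.
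\end{proof}

\begin{prop}\label{p:basic}
The ideals $\mm^2$ and $(x^2,y^2)$ are excessive.
\end{prop}

\begin{proof}
These ideals are the members at $u=0$ of the families
\[
J_u=(y^2-ux,\ xy,\ x^2)\qquad\text{and}\qquad J_u=(y^2-ux,\ x^2),
\]
which have colengths $l=3$ and $l=4$ and are homogeneous for the
weighted degree. For $u\neq0$, the graded automorphism
$x\mapsto x+y^2/u$ carries $J_u$ to $I_l$. The components of
$\DR_n(J_u)$ in a given weighted degree are the fibers of a finitely
generated $\CC[u]$-module. So in each weighted degree, $\DR_n(J_0)$ is
at least as large as $\DR_n(I_l)$, whose total dimension is
$l(n+l)^{n-1}$. It therefore suffices to find a non-zero homogeneous
element of $\DR_n(J_0)$ beyond the bound of Lemma~\ref{l:degree}.

Let $C=\CC[\xx]/(p(x^j):j\geq2)$. After exchanging $\xx$ and $\yy$, this
is the part of $\DR_n(I_2)$ of degree zero in $\xx$. By
Theorem~\ref{t:char} and \eqref{e:W-product}, its Hilbert series is
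$[2]_t[3]_t\cdots[n+1]_t$. Hence $C$ is non-zero in weighted degree
$2\binom{n+1}{2}=n(n+1)$.

Setting all $y_i=0$ gives a graded surjection $\DR_n(\mm^2)\to C$, and
$n(n+1)>n(n-1)+3$. Setting all $y_i=\varepsilon$, where $\varepsilon$
has degree $1$, sends $p(x^jy^k)$ to $\varepsilon^kp(x^j)$. This gives a
graded surjection
$\DR_n((x^2,y^2))\to C[\varepsilon]/(\varepsilon^2)$. The target is
non-zero in weighted degree $n(n+1)+1$, which exceeds $n(n-1)+6$ because
$n\geq3$.
\end{proof}

\subsection{Reduction to the basic cases}

\begin{lemma}\label{l:deform}
Let $J\subseteq\mm^2$ be an $\mm$-primary ideal of colength $l$. Then
$J$ is a limit in $\Hilb^l$ of ideals whose $\mm$-primary component is
either $\mm^2$ or the image of $(x^2,y^2)$ under a linear change of
variables.
\end{lemma}

\begin{proof}
By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud}, $J$ is
generated near the origin by the maximal minors of a $(d+1)\times d$
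matrix $M$ with entries in $\mm$, for some $d\geq1$. Let $M'$ be any
matrix of the same size over $R$, and let
$Z\subseteq\CC^2\times\CC$ be defined by the maximal minors of $M+uM'$.
Near the origin, the fiber of $Z$ at $u=0$ is finite. So $Z$ has
codimension two there and is Cohen--Macaulay, by the same theorem. It
follows that a suitable analytic neighborhood of the origin in $Z$ is
finite and flat over a small disc. Its fibers define ideals
$J_u\in\Hilb^l$ converging to $J$.

If $d=1$, then the entries $f,g$ of $M$ lie in $\mm^2$. Take $M'$ with
entries $x^2,y^2$. For all but finitely many $u$, the quadratic parts of
$f+ux^2$ and $g+uy^2$ are coprime, and so they generate an ideal
containing $\mm^3$. By Nakayama's lemma, this ideal is the $\mm$-primary
component of $J_u$. Two coprime binary quadratic forms define a double
cover of $\mathbb P^1$ by $\mathbb P^1$. It has two branch points, so
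the span of the two forms is spanned by two squares of linear forms.

If $d\geq2$, take
\[
M'=\begin{pmatrix}1_{d-2}&0\\0&M_0\end{pmatrix},\qquad
M_0=\begin{pmatrix}x&0\\y&x\\0&y\end{pmatrix},
\]
and split $M$ into corresponding blocks $M_{ij}$. For $u\neq0$, the
block $u+M_{11}$ is invertible at the origin. There, $J_u$ is generated
by the maximal minors of the $3\times2$ matrix
\[
uM_0+M_{22}-M_{21}(u+M_{11})^{-1}M_{12}.
\]
Its entries lie in $\mm$ and agree modulo $\mm^2$ with those of
$uM_0+M_{22}$. The minors of $M_0$ are $x^2$, $xy$ and $y^2$. So for all
but finitely many $u$, the three minors span $\mm^2/\mm^3$, and the
$\mm$-primary component of $J_u$ is $\mm^2$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{t:classification}
Let $I\subseteq\CC[x,y]$ be an ideal of finite colength $l\geq 1$.

\noindent
(i) If $I$ is curvilinear, then for every $n$ the algebra $\DR_n(I)$ has
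dimension $l(n+l)^{n-1}$ and Frobenius characteristic
$\frac{l}{n+l}e_n[(n+l)X]$.

\noindent
(ii) If $I$ is not curvilinear, then $\dim\DR_n(I)>l(n+l)^{n-1}$ for
every $n\geq3$.
\end{thm}

\begin{proof}
(i) Let $J$ be a primary component of $I$, of colength $k$. After an
affine change of variables, $J$ is $\mm$-primary and contains an element
congruent to $x$ modulo $\mm^2$. Then $R/J$ is generated by $y$, so
$J=(x-h(y),y^k)$ for some polynomial $h$. The automorphism
$x\mapsto x+h(y)$ carries $J$ to $I_k$. The proof of
Theorem~\ref{t:char} showed that $\Phi_{I_k}=\Phi_\mm^{\,k}$.
Lemma~\ref{l:factor} now gives $\Phi_I=\Phi_\mm^{\,l}$, and we conclude
by Proposition~\ref{p:lower}.

(ii) Fix $n\geq3$. By Lemma~\ref{l:semicont}, the excessive ideals form
a closed subset of each Hilbert scheme. Also, an ideal with an excessive
primary component is itself excessive. Indeed, in the decomposition of
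Lemma~\ref{l:factor}, each summand is at least as large as it is for
radical ideals of the same colengths, by Proposition~\ref{p:lower}. The
summand in which all $n$ indices are assigned to the excessive component
is strictly larger.

After a translation, $I$ has a primary component $J\subseteq\mm^2$. By
Lemma~\ref{l:deform} and Proposition~\ref{p:basic}, $J$ is a limit of
ideals having an excessive primary component. Hence $J$ is excessive,
and so is $I$.
\end{proof}

Since $\Hilb^l$ is reduced, a coherent sheaf on it is locally free
exactly where its fiber dimension takes the generic value.

\begin{cor}
For $n\geq3$, the coherent sheaf on $\Hilb^l$ with fibers $\DR_n(I)$
constructed in Lemma~\ref{l:semicont} is locally free precisely on the
curvilinear locus.
\end{cor}

\begin{remark}
The hypothesis $n\geq3$ cannot be weakened. In $\DR_2(I)$ we have
$f\otimes h=-1\otimes fh=fh\otimes1$ for $f\in I$ and $h\in R$. If also
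$h\in I$, then $f\otimes h=-fh\otimes1$, so this element vanishes. The
kernel of $\DR_2(I)\to(R/I)^{\otimes2}$ is therefore a quotient of
$I/I^2$. For a local complete intersection such as $(x^2,y^2)$, we have
$\dim I/I^2=2l$, and so $\dim\DR_2(I)=l(l+2)$.
\end{remark}

\end{document}
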